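\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\usepackage[capitalise,nameinlink]{cleveref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,d}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Classification of Markov Flows with Completely Monotone Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Markov flows along which entropy is completely monotone for every initial density. Among irreducible ultracontractive flows with a finite invariant measure there are exactly five: the Cauchy flow on a circle (with drift) or on a segment, and three chains with at most four states. Reversible flows with an infinite invariant measure add only the Cauchy flow on a line or a half-line. For L\'evy noise on \(\R^d\) with a logarithmic moment, we also find all integral functionals with this property. In particular, the Gaussian completely monotone conjecture (Cheng--Geng '15), which is false (Gu--Sellke '26), becomes true at every order when the noise is one-dimensional Cauchy, and for no other such noise. Its Tsallis version (Wu--Yu--Guo '25) is false for every index between \(1\) and \(2\).
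\end{abstract}

\section{Introduction} \label{sec:intro}
Let \((\Omega,\nu)\) be a standard \(\sigma\)-finite measure space that is not a single atom. A \emph{flow} on \(\Omega\) is a strongly continuous semigroup \(P_t\) of positivity preserving operators on \(L^2(\nu)\) that preserves constants and integrals. Thus \(P_tf\) is the density at time \(t\) of a Markov process with invariant measure \(\nu\) and initial density \(f\). Put
\[
   H_f(t)=\int_\Omega \varphi(P_tf)\dd\nu,
   \qquad
   \varphi(u)=u\log u-u+1.
\]
For finite \(\nu\), this differs from \(\int P_tf\log P_tf\dd\nu\) by a constant. A function \(H\) is \emph{alternating} if
\begin{equation}\label{eq:CM}
   (-1)^mH^{(m)}(t)\ge0,
   \qquad m\ge1,\ t>0.
\end{equation}
We say that the flow has \emph{completely monotone entropy} if \(H_f\) is alternating whenever \(f-1\in L^2\cap L^\infty\) and \(\operatorname{ess\,inf}f>0\).

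The case \(m=1\) of \eqref{eq:CM} is the \(H\)-theorem, which holds for every flow. The question of whether all orders hold goes back to McKean \cite{McK66}, and is known in kinetic theory as the super-\(H\)-theorem. It holds for a discrete velocity gas \cite{Har67} and fails for the Boltzmann equation \cite{Lie82,Ola82}. For probability densities under the heat flow on \(\R\), it is the Gaussian completely monotone (GCM) conjecture of Cheng and Geng \cite{CG15}, who proved it for \(m\le4\). Gu and Sellke \cite{GS26} disproved it at \(m=5\), and showed that it also fails at some order for log-concave measures. Zou, Fan, Gao and Wang then disproved log-convexity of the Fisher information in the plane \cite{ZFGW26a} and gave explicit log-concave counterexamples \cite{ZFGW26b}. The Tsallis entropy of index \(2\) does satisfy \eqref{eq:CM}, and Wu, Yu and Guo \cite{WYG25} conjectured the same for all indices in \((1,2)\).

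These results concern one evolution at a time. Our main result gives the full list of flows for which the super-\(H\)-theorem is true. It consists of the following seven examples.
\begin{enumerate}[label=(\roman*)]
\item The Cauchy flow \(Q_t=e^{-t|\partial_x|}\) on the line, which is convolution with \(k_t(x)=\frac{t}{\pi(t^2+x^2)}\). Its restrictions to even, periodic, and even periodic functions give flows on the half-line, the circle, and the segment. On the circle we also allow a rotation at constant speed.
\item The flow on \(\{\pm1\}^2\) in which two signs \(r_1,r_2\) flip independently at the same rate. Its restrictions to functions of \(r_1\) and to functions of \(r_1+r_2\) give chains with two and three states.
\end{enumerate}
A flow is \emph{irreducible} if \(P_tf>0\) a.e.\ for all \(t>0\) and all nonzero \(f\ge0\). It is \emph{ultracontractive} if \(P_t:L^2\to L^\infty\) is bounded for all \(t>0\). These conditions hold for all irreducible finite chains, for elliptic diffusions on closed connected manifolds, and for the heat flow and the isotropic stable flows on \(\R^d\).

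\begin{theorem}\label{thm:main}
Let \(P_t\) be an irreducible ultracontractive flow. If \(\nu\) is infinite, assume also that \(P_t\) is self-adjoint. Then \(P_t\) has completely monotone entropy if and only if it is one of the seven flows in \textup{(i)} and \textup{(ii)}, up to an isomorphism of measure spaces and constant rescalings of \(t\) and \(\nu\).
\end{theorem}

So the property fails for every irreducible chain with a finite number \(n\ge5\) of states, reversible or not, and for every diffusion in this class.

For translation invariant flows we can drop all three assumptions, work with integrable densities as in the GCM conjecture, and let the functional vary too.

\begin{theorem}\label{thm:levy}
Let \(Z_t\) be a non-deterministic L\'evy process in \(\R^d\) with \(\E\log(1+|Z_t|)<\infty\) for all \(t\), and let \(P_tf(x)=\E f(x-Z_t)\). Let \(\Phi\in C^\infty(0,\infty)\) satisfy \(\Phi(u)=O(u\log(1/u))\) as \(u\to0\), and set \(\Phi(0)=0\). Then \(t\mapsto\int_{\R^d}\Phi(P_tf)\dd x\) is alternating for every bounded compactly supported \(f\ge0\) if and only if one of the following holds.
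\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\Phi(u)=\alpha u^2+\beta u\) with \(\alpha\ge0\).
\item In law, \(Z_t=C_tv+tb\) for some \(v,b\in\R^d\) and a standard one-dimensional Cauchy process \(C_t\), and \(\Phi''(u)=\int_\R e^{\lambda u}\kappa(d\lambda)\) for a positive measure \(\kappa\).
\end{enumerate}
\end{theorem}

Along the heat flow only quadratic functionals survive, which disproves the conjecture of \cite{WYG25} for every index. Along the Cauchy flow, both \(u\log u\) and \(u^\alpha\) for \(1<\alpha\le2\) qualify. The proof gives a sum of squares at every order. Let \(\mu\) be a probability measure on \(\R\) with a logarithmic moment, and write \(Q_t\mu=F_t+\overline{F_t}\), where \(F_t\) has only positive frequencies. Then, for all \(m\ge1\),
\begin{equation}\label{eq:sos}
   (-1)^m\frac{d^m}{dt^m}\int_\R Q_t\mu\log Q_t\mu\dd x
   =2^m\int_0^\infty\Big\||\partial_x|^{m/2}\big(e^{-\lambda F_t}-1\big)\Big\|_2^2\,\frac{d\lambda}{\lambda^2}.
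\end{equation}

The main step in \cref{thm:main} is that \eqref{eq:CM} forces eigenfunctions to multiply like cosines: a product of eigenfunctions with eigenvalues \(a\) and \(b\) contains only the eigenvalues \(a+b\) and \(|a-b|\). From this rule we reconstruct the state space, using the \(\Gamma\)-calculus of \cite{BE85} for the \emph{square} of the generator. Perturbing a constant by three resonant modes, and passing to \(\R^d\) through a wide envelope, are ideas used for the heat flow in \cite{ZFGW26a}. The positive direction is a Hardy space computation in the spirit of \cite{Har15}. Our results do not identify the first order at which \eqref{eq:CM} fails.

\section{Proof of \texorpdfstring{\cref{thm:main}}{Theorem 1}} \label{sec:main}

We use two standard facts \cite{Wid41,SSV12}. First, a nonnegative alternating function has the form \(\int_{[0,\infty)}e^{-\lambda t}\rho(d\lambda)\) with \(\rho\ge0\) (Bernstein's theorem). Second, \eqref{eq:CM} is equivalent to the corresponding sign conditions on finite differences, so it is preserved by finite pointwise limits and positive mixtures. For \(|w|<1\) we have
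\begin{equation}\label{eq:series}
   \varphi(1+w)=\sum_{n\ge2}\frac{(-w)^n}{n(n-1)}.
\end{equation}

\subsection{The seven examples}

\begin{lemma}\label{lem:hardy}
Let \(g\) be a finite real measure or a real \(L^2\) function on \(\R\), or a real \(L^2\) function of mean zero on a circle. Write \(Q_tg=F_t+\overline{F_t}\), where \(F_t\) has only positive frequencies. Then for \(\lambda\in\R\) and \(t>0\),
\[
   \int\big(e^{\lambda Q_tg}-1-\lambda Q_tg\big)\dd x=\|e^{\lambda F_t}-1\|_2^2,
\]
and this function of \(t\) is alternating.
\end{lemma}

\begin{proof}
For \(t>0\), the Fourier transform \(\widehat F_t\) lies in \(L^1\cap L^2\), lives on \(\xi>0\), and satisfies \(\widehat F_{t+s}=e^{-s\xi}\widehat F_t\). These properties are preserved by convolution. They therefore hold for all powers of \(F_t\), and for \(G_t=e^{\lambda F_t}-1\). By Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
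   \|G_{t+s}\|_2^2=\frac1{2\pi}\int_0^\infty e^{-2s\xi}|\widehat G_t(\xi)|^2\dd\xi,
\end{equation}
with a sum in place of the integral on the circle. So \(\|G_t\|_2^2\) is alternating. Next,
\[
   |G_t|^2=\big(e^{\lambda Q_tg}-1-\lambda Q_tg\big)-2\operatorname{Re}\big(e^{\lambda F_t}-1-\lambda F_t\big).
\]
The last bracket is a product of two \(L^2\) functions with positive frequencies, so its integral is zero.
\end{proof}

\begin{proposition}\label{prop:examples}
The seven flows in \textup{(i)} and \textup{(ii)} have completely monotone entropy.
\end{proposition}

\begin{proof}
The property passes to the restrictions listed in (i) and (ii), and rotations do not change \(H_f\). It remains to treat the line, the circle, and \(\{\pm1\}^2\). In the last two cases we may assume that \(f\) has mean \(1\), because \(H_{cf}-cH_f\) is constant in \(t\).

For the line and the circle, apply \cref{lem:hardy} to \(g=f-1\) and use
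\[
   \varphi(1+w)=\int_0^\infty\big(e^{-\lambda w}-1+\lambda w\big)e^{-\lambda}\,\frac{d\lambda}{\lambda^2},
   \qquad w>-1.
\]

On \(\{\pm1\}^2\), scale time so that \(P_tf=1+(xr_1+yr_2)\tau+zr_1r_2\tau^2\) with \(\tau=e^{-t}\). Replacing \(r_2\) by \(-r_2\) if necessary, assume \(z\ge0\). Then \(H_f\) is the even part in \(\tau\) of \(\frac12(R_+\log R_++R_-\log R_-)\), where
\[
   R_\pm=1+(x\pm y)\tau\pm z\tau^2.
\]
We claim that all Taylor coefficients of \(H_f\) in \(\tau\) are nonnegative. The coefficient of \(\tau^2\) is \((x^2+y^2)/2\). For \(R=(1-\alpha\tau)(1-\beta\tau)\) and \(n\ge3\), the coefficient of \(\tau^n\) in \(R\log R\) is
\begin{equation}\label{eq:coef}
   \frac1{n-1}\left(\frac{p_n}{n}-\frac{\alpha\beta\,p_{n-2}}{n-2}\right),
   \qquad p_n=\alpha^n+\beta^n.
\end{equation}
Let \(n\ge4\) be even, and put \(B=2z^{n/2}(\frac1n+\frac1{n-2})\). For \(R_-\), the numbers \(\alpha,\beta\) are real with product \(-z\), so the bracket in \eqref{eq:coef} is at least \(B\). For \(R_+\) we show that it is at least \(-B\). This is clear if \(z=0\). If \(\alpha,\beta\) are not real, it follows from \(|p_n|\le2z^{n/2}\). Otherwise \(p_n=2z^{n/2}\cosh(n\theta)\) for even \(n\) and some real \(\theta\), and it follows because \((\cosh(n\theta)-1)/n\) increases with \(n\).

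This proves the claim. Since \(H_f\) is analytic at every \(\tau\in[0,1)\), Pringsheim's theorem shows that its Taylor series converges there. Hence \(H_f\) is alternating in \(t\).
\end{proof}

\subsection{Reduction to self-adjoint flows}

For the rest of \cref{sec:main}, \(P_t\) satisfies the hypotheses of \cref{thm:main} and has completely monotone entropy. If \(\nu\) is finite, we normalize \(\nu(\Omega)=1\).

\begin{lemma}\label{lem:coef}
Let \(H\ge0\) be alternating. Suppose that \(H(t)=\sum_{\theta\in S}c_\theta e^{-\theta t}+O(e^{-Kt})\) as \(t\to\infty\), where \(S\) is a finite subset of \(\{\operatorname{Re}\theta<K\}\). Then \(c_\theta\ge0\) for real \(\theta\), and \(c_\theta=0\) for all other \(\theta\).
\end{lemma}

\begin{proof}
Let \(\rho\) be the measure from Bernstein's theorem, and let \(\sigma\) be the least real part in \(S\). Since \(e^{\sigma t}H(t)\) stays bounded, \(\rho\) has no mass below \(\sigma\). Hence \(e^{\sigma t}H(t)\to\rho(\{\sigma\})\). A trigonometric polynomial with a limit is constant, so the terms with \(\operatorname{Re}\theta=\sigma\) add up to \(\rho(\{\sigma\})e^{-\sigma t}\). Remove this atom from \(\rho\) and repeat.
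\end{proof}

\begin{lemma}\label{lem:normal}
If \(\nu\) is finite, then \(P_t=U_tS_t\). Here \(S_t\) is a self-adjoint irreducible ultracontractive flow with completely monotone entropy. The operators \(U_t\) form a continuous group of real unitaries commuting with the semigroup \(S\), and \(U_t(fg)=U_tf\,U_tg\) for \(f,g\) in the span of the eigenfunctions of \(P_t\).
\end{lemma}

\begin{proof}
For bounded real \(g\), we have \(2\eps^{-2}H_{1+\eps g}(t)\to\|P_tg\|_2^2\) as \(\eps\to0\). Thus \(\|P_tg\|_2^2\) is alternating, and hence log-convex, for every complex \(g\in L^2\).

Fix \(T=P_t\), which is Hilbert--Schmidt by ultracontractivity. The following argument for its normality is that of \cite{ISY66}. Log-convexity gives \(\|T^ng\|\ge\|Tg\|^n\) for unit vectors \(g\), so the norm of \(T\) on any invariant subspace equals its spectral radius there. On a nonzero subspace invariant under \(T\) and \(T^*\), compactness then gives an eigenvector whose eigenvalue has modulus equal to that norm. Such a vector is also an eigenvector of \(T^*\). So the common eigenvectors of \(T\) and \(T^*\) span \(L^2\).

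The \(P_t\) are therefore commuting compact normal operators. They have an orthonormal basis of bounded eigenfunctions, \(P_t\phi=e^{-t(a+i\omega)}\phi\). Define \(S_t\phi=e^{-ta}\phi\) and \(U_t\phi=e^{-it\omega}\phi\). Since \(S_{2t}=P_tP_t^*\), the semigroup \(S_t\) is an irreducible ultracontractive flow. In particular, \(a>0\) unless \(\phi\) is constant.

We claim that \(\int\phi_1\phi_2\phi_3\dd\nu=0\) whenever \(\omega_1+\omega_2+\omega_3\ne0\). If some \(\phi_j\) is constant, this is orthogonality. Otherwise take \(f=1+\sum_j(z_j\phi_j+\overline{z_j\phi_j})\) with small \(z_j\), and expand \(H_f\) by \eqref{eq:series}. The coefficient of \(e^{-\theta t}\) at \(\theta=\sum_j(a_j+i\omega_j)\) is a polynomial in the \(z_j\) and \(\bar z_j\). It vanishes by \cref{lem:coef}. Its \(z_1z_2z_3\) coefficient is \(-\int\phi_1\phi_2\phi_3\dd\nu\), which proves the claim.

It follows that \(U_t(fg)=U_tf\,U_tg\) for \(f\) in the span of the eigenfunctions and \(g\in L^2\). So \(U_t\) conjugates multiplication by \(f\) to multiplication by \(U_tf\). As \(U_t1=1\), the functions \(f\) and \(U_tf\) have the same distribution when \(f\) is real. By density this holds for every real \(f\in L^2\). Thus \(P_t\) and \(S_t\) have the same functions \(H_f\).
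\end{proof}

Suppose \(S_t\) is on our list. If \(\Omega\) is finite, then \(U_t\) is a continuous group of permutations, so it is trivial. It is also trivial on the segment, where the eigenspaces are real lines. On the circle it rotates the first eigenspace, and multiplicativity makes it a rotation of the circle. So we may assume from now on that \(P_t=e^{-tL}\) is self-adjoint.

\subsection{The product rule}

Let \(\calH_\Lambda\) be the real spectral subspace of \(L\) for \([0,\Lambda]\), let \(\calA=\bigcup_\Lambda\calH_\Lambda\), and let \(E_a=\ker(L-a)\). Ultracontractivity gives
\begin{equation}\label{eq:nikolskii}
   \|f\|_\infty\le c_\Lambda\|f\|_2\quad(f\in\calH_\Lambda),
   \qquad
   c_\Lambda=\inf_{s>0}e^{s\Lambda}\|P_s\|_{2\to\infty}\le e^{o(\Lambda)}.
\end{equation}
The \emph{spectrum} of a function means the support of its spectral measure for \(L\).

\begin{lemma}\label{lem:triad}
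If \(f,g\in\calA\) have spectra within \(\delta\) of \(a,b\ge0\), respectively, then \(fg\) has spectrum within \(5\delta\) of \(\{a+b,|a-b|\}\). In particular,
\begin{equation}\label{eq:product}
   \calH_\Lambda\calH_{\Lambda'}\subset\calH_{\Lambda+\Lambda'},
   \qquad
   E_aE_b\subset E_{a+b}+E_{|a-b|}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(c\ge0\) be at distance more than \(5\delta\) from \(a+b\) and \(|a-b|\), and let \(h\) have spectrum within \(\delta\) of \(c\). It suffices to show that \(\int fgh\dd\nu=0\). Let \(I_1,I_2,I_3\) be the closed intervals of radius \(\delta\) about \(a,b,c\). Then \(I=I_1+I_2+I_3\) is disjoint from each \(2I_j\). Choose \(\chi\in C_c^\infty(\R)\) with \(\chi\ge0\), with \(\chi=1\) near \(I\), and with \(\chi=0\) on each \(2I_j\). Write \(\chi(\lambda)=\int e^{-is\lambda}\beta(s)\dd s\).

Let \(w=x_1f+x_2g+x_3h\) with \(x_j\in\R\). By \eqref{eq:nikolskii}, \(P_zw\) is bounded in \(L^2\cap L^\infty\), uniformly over \(\operatorname{Re}z\ge0\). So for small real \(\eps\), the series
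\[
   H(z)=\sum_{n\ge2}\frac{(-\eps)^n}{n(n-1)}\int(P_zw)^n\dd\nu
\]
converges uniformly on that half-plane. For \(z>0\) it equals \(H_{1+\eps w}(z)=\int e^{-z\lambda}\rho(d\lambda)\), with \(\rho\ge0\) finite. By analytic continuation the last formula holds for \(\operatorname{Re}z\ge0\). Therefore
\[
   0\le\int\chi\dd\rho=\int\beta(s)H(is)\dd s
   =\frac{\eps^2}{2}\langle\chi(2L)w,w\rangle
   -\frac{\eps^3}{6}\int\beta(s)\int(P_{is}w)^3\dd\nu\dd s+O(\eps^4).
\]
The quadratic term is zero by the choice of \(\chi\). Since \(\eps\) can have either sign, the cubic term is zero for all \(x_1,x_2,x_3\). Its \(x_1x_2x_3\) coefficient gives
\[
   \int\beta(s)T(s)\dd s=0,
   \qquad
   T(s)=\int P_{is}f\,P_{is}g\,P_{is}h\dd\nu.
\]
The function \(T\) is entire and bounded on \(\R\), and \(e^{is(a+b+c)}T(s)\) has exponential type at most \(3\delta\). By the Paley--Wiener--Schwartz theorem, \(T\) is the Fourier transform of a distribution supported in \(I\). As \(\chi=1\) near \(I\), we get \(0=\int\beta T=T(0)=\int fgh\dd\nu\).

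The inclusions \eqref{eq:product} follow by cutting the spectra into short intervals and letting \(\delta\to0\).
\end{proof}

\subsection{Finite state spaces}

\begin{proposition}\label{prop:finite}
If \(L^2(\nu)\) is finite-dimensional, then \(P_t\) is one of the three chains in \textup{(ii)}.
\end{proposition}

\begin{proof}
The space \(E_0\) consists of the constants. Let \(\Lambda\) be the largest eigenvalue. For \(b>\Lambda/2\), \eqref{eq:product} shows that the product of any two elements of \(E_b\) is constant. So \(E_b\) is either zero or spanned by a \(\pm1\)-valued function \(r_b\). Also by \eqref{eq:product}, multiplication by \(r_\Lambda\) maps \(E_a\) onto \(E_{\Lambda-a}\).

Suppose there is an eigenvalue other than \(0,\Lambda/2,\Lambda\). Then there are eigenvalues \(0<a<b\) with \(a+b=\Lambda\), and \(r_a=r_\Lambda r_b\) lies in \(E_a\). The pair \((r_a,r_b)\) is uniform on \(\{\pm1\}^2\). Take \(f=1+xr_a+yr_b+5xy\,r_ar_b\) with \(x,y\) small. By \eqref{eq:series},
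\[
   H_f(t)=\sum_{\substack{j,k\ \mathrm{even}\\ (j,k)\ne(0,0)}}c_{j,k}\,x^jy^ke^{-(ja+kb)t},
   \qquad
   c_{j,k}=\sum_{l=0}^{\min(j,k)}\frac{(-5)^l\,(j+k-l-2)!}{(j-l)!\,(k-l)!\,l!}.
\]
In particular,
\[
   c_{4,4}=\frac54-\frac{50}3+75-125+\frac{625}{12}=-\frac{40}3,
   \qquad
   c_{0,6}=\frac1{30},\qquad c_{8,2}=8,\qquad c_{12,0}=\frac1{132}.
\]
Consider the total coefficient of \(e^{-(4a+4b)t}\). If \(b\ne2a\), every contributing pair other than \((4,4)\) has \(j>4\), so the total is negative when \(x\) is much smaller than \(y\). If \(b=2a\), the contributing pairs are the four displayed above. Taking \(y^2=10x^4\) gives the total
\[
   x^{12}\left(-\frac{4000}3+\frac{100}3+80+\frac1{132}\right)<0.
\]
Both cases contradict \cref{lem:coef}.

So the spectrum lies in \(\{0,\Lambda/2,\Lambda\}\). The space \(E_{\Lambda/2}\) is invariant under multiplication by \(r_\Lambda\), so it splits into functions supported on the two halves \(\{r_\Lambda=\pm1\}\). On one half, the product of any two such functions is constant by \eqref{eq:product}. Each half therefore carries at most one of them up to scaling, and that one has constant modulus and mean zero. Since the eigenfunctions span \(L^2\), each half is either one state of mass \(\frac12\) or two states of mass \(\frac14\). The resulting three eigendecompositions are those of the chains in (ii).
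\end{proof}

\subsection{Infinite state spaces}

Assume now that \(L^2(\nu)\) is infinite-dimensional. By \eqref{eq:product}, \(\calA\) is an algebra. On it, define
\[
   A=L^2,
   \qquad
   \Gamma(f,g)=\tfrac12\big(fAg+gAf-A(fg)\big).
\]
For the Cauchy flow, \(A=-\partial_x^2\) and \(\Gamma(f,g)=f'g'\). The next two lemmas show that the identities of that model hold here.

\begin{lemma}\label{lem:bochner}
For all \(f,g\in\calA\),
\begin{equation}\label{eq:bochner}
   A\Gamma(f,g)=\Gamma(Af,g)+\Gamma(f,Ag)-2\,Af\,Ag.
\end{equation}
\end{lemma}

\begin{proof}
Let \(R(f,g)\) be the left side minus the right side. If \(Af=a^2f\) and \(Ag=b^2g\), then
\begin{equation}\label{eq:heron}
   R(f,g)=-\tfrac12\big(A-(a+b)^2\big)\big(A-(a-b)^2\big)(fg).
\end{equation}
In general, take \(f,g\in\calH_\Lambda\) and cut them into orthogonal pieces \(f_i,g_j\) with spectra in intervals of length \(\delta\) starting at \(a_i=i\delta\) and \(b_j=j\delta\). Constants below depend only on \(\Lambda\) and \(c_\Lambda\).

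Formula \eqref{eq:heron} holds for \((f_i,g_j)\) with an error of norm at most \(C\delta\|f_i\|_2\|g_j\|_2\). By \cref{lem:triad}, its right side obeys the same bound. Moreover, \(R(f_i,g_j)\) has spectrum within \(5\delta\) of \(\{a_i+b_j,|a_i-b_j|\}\). For fixed \(i\), these sets have bounded overlap as \(j\) varies. Hence \(\|R(f_i,g)\|_2\le C\delta\|f_i\|_2\|g\|_2\). Summing over the \(O(1/\delta)\) values of \(i\) gives \(\|R(f,g)\|_2\le C\sqrt\delta\,\|f\|_2\|g\|_2\). Let \(\delta\to0\).
\end{proof}

\begin{lemma}\label{lem:leibniz}
For all \(f,g,h\in\calA\), we have \(\Gamma(fg,h)=f\Gamma(g,h)+g\Gamma(f,h)\).
\end{lemma}

\begin{proof}
Twice the difference of the two sides is the symmetric trilinear map
\[
   \Theta(f,g,h)=hA(fg)+gA(fh)+fA(gh)-A(fgh)-ghAf-fhAg-fgAh.
\]

\emph{Distinct eigenvalues.} Let \(f,g,h\) be eigenfunctions of \(L\) with distinct positive eigenvalues \(a,b,c\). By \eqref{eq:bochner} and \eqref{eq:heron}, \(fg=(fg)_++(fg)_-\), where
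\[
   (fg)_\pm=\pm\frac{(A-(a\mp b)^2)(fg)}{4ab},
   \qquad
   A(fg)_\pm=(a\pm b)^2(fg)_\pm.
\]
Apply the same identity to \((fg)_\pm\) and \(h\). This writes \(fgh\) as a sum of four terms \(k_{\sigma\tau}\), indexed by \(\sigma,\tau\in\{\pm1\}\), with
\[
   Ak_{\sigma\tau}=(a+\sigma b+\tau c)^2k_{\sigma\tau},
   \qquad
   hA(fg)=\sum_{\sigma,\tau}(a+\sigma b)^2k_{\sigma\tau}.
\]
The four eigenvalues are distinct, so the decomposition is unique. Grouping the factors in the other two ways therefore gives \(gA(fh)=\sum(a+\tau c)^2k_{\sigma\tau}\) and \(fA(gh)=\sum(\sigma b+\tau c)^2k_{\sigma\tau}\). Thus \(\Theta(f,g,h)=0\), because
\[
   (a+\sigma b)^2+(a+\tau c)^2+(\sigma b+\tau c)^2=(a+\sigma b+\tau c)^2+a^2+b^2+c^2.
\]

\emph{Finite \(\nu\).} Here the spectrum is discrete and unbounded, and \(\calA\) is spanned by eigenfunctions. The map \(\Theta\) vanishes if one argument is constant, so consider only positive eigenvalues. Since \(\Theta(f,g,h)=-[[[A,f],g],h]1\), the expression
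\[
   \Theta(k\eta,g,h)-k\Theta(\eta,g,h)-\eta\Theta(k,g,h)
\]
is a fourfold commutator, and is symmetric in \(k,\eta,g,h\). Exchanging \(\eta\) and \(h\) gives
\begin{equation}\label{eq:exchange}
   \Theta(k\eta,g,h)=\Theta(kh,g,\eta)+\eta\Theta(k,g,h)-h\Theta(k,g,\eta).
\end{equation}
Let \(f,g\in E_a\) and \(h\in E_c\). Choose a unit vector \(k\in E_d\) with \(d>3(a+c)\). By \eqref{eq:product}, \(fk=\eta_++\eta_-\) with \(\eta_\pm\in E_{d\pm a}\), and \(k^2-1\in E_{2d}\). Hence
\[
   f=k\eta_++k\eta_--f(k^2-1),
   \qquad
   f(k^2-1)\in E_{2d+a}+E_{2d-a}.
\]
Insert this into \(\Theta(f,g,h)\), apply \eqref{eq:exchange} with \(\eta=\eta_\pm\), and use \(kh\in E_{d+c}+E_{d-c}\). If \(c\ne a\), each resulting term has three distinct eigenvalues, so \(\Theta(f,g,h)=0\). If \(c=a\), no resulting term has three equal eigenvalues, so each vanishes by the cases already proved.

\emph{Infinite \(\nu\).} Here \(E_0=0\) by irreducibility, and in fact \(L\) has no eigenvalues. Indeed, \(f\in E_a\) gives \(f^2\in E_{2a}\), and then \(\int P_tf^2\dd\nu=\int f^2\dd\nu\) forces \(f=0\).

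Regard multilinear maps of \((f,g,h)\) as a module over the polynomial ring \(\R[a^2,b^2,c^2]\), where \(a^2,b^2,c^2\) act as \(A\) on \(f,g,h\), respectively. Extend scalars to the field \(\R(a,b,c)\). The calculation for distinct eigenvalues used only \eqref{eq:bochner} and division by nonzero polynomials in \(a,b,c\), so it remains valid in this vector space. Therefore \(p\Theta=0\) for some nonzero \(p\in\R[a^2,b^2,c^2]\).

Fix \(\Lambda\) and \(k\in\calH_\Lambda\). We check that the form \(\langle\Theta(f,g,h),k\rangle\) on \(\calH_\Lambda^3\) is Hilbert--Schmidt. Up to permuting the arguments and applying \(A\) to one of them or to \(k\), each of its terms is \(\int fg\,B(hk)\dd\nu\) with \(B=1\) or \(B=A\). An orthonormal basis \((e_i)\) of \(\calH_\Lambda\) satisfies \(\sum_ie_i^2\le c_\Lambda^2\) a.e., by \eqref{eq:nikolskii}. So Bessel's inequality gives
\[
   \sum_{i,j,l}\left(\int e_ie_jB(e_lk)\dd\nu\right)^2
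   \le c_\Lambda^2\sum_l\|B(e_lk)\|_2^2
   \le C\sum_l\|e_lk\|_2^2<\infty.
\]
The form is thus a vector in \(\calH_\Lambda^{\otimes3}\) that is annihilated by \(p\). The spectral measures of \(A\) have no atoms, and the zero set of \(p\) is null for any product of atomless measures. Hence this vector is zero.
\end{proof}

\begin{proposition}\label{prop:infinite}
If \(L^2(\nu)\) is infinite-dimensional, then \(P_t\) is the Cauchy flow on a line, half-line, circle, or segment.
\end{proposition}

\begin{proof}
Replace \(f\) by \(fh\) in \eqref{eq:bochner} and expand using \cref{lem:leibniz}. After cancellation,
\[
   \Gamma(f,\Gamma(g,h))+\Gamma(h,\Gamma(f,g))-\Gamma(g,\Gamma(f,h))=-2\Gamma(f,h)Ag.
\]
Adding the same identity with \(g\) and \(h\) exchanged gives
\begin{equation}\label{eq:hessian}
   \Gamma(f,\Gamma(g,h))=-\Gamma(f,h)Ag-\Gamma(f,g)Ah.
\end{equation}
Now replace \(g\) by \(gk\) in \eqref{eq:hessian}, expand, and set \(h=f\). This yields
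\begin{equation}\label{eq:rank}
   \Gamma(f,g)\Gamma(f,k)=\Gamma(f,f)\Gamma(g,k).
\end{equation}

\emph{A homomorphism to functions on \(\R\).} If \(\Gamma\) were zero, \eqref{eq:bochner} would give \(A=0\). So there is \(e\in\calA\) with \(\Gamma(e,e)\ne0\). By Gelfand theory, there is a multiplicative linear functional \(\ell:\calA\to\R\) with \(|\ell(f)|\le\|f\|_\infty\) and \(\ell(\Gamma(e,e))\ne0\). Put
\[
   Df=\frac{\ell(\Gamma(e,f))}{\sqrt{\ell(\Gamma(e,e))}},
\]
where the square root may for now be imaginary. By \cref{lem:leibniz}, \eqref{eq:rank}, and \eqref{eq:hessian},
\begin{equation}\label{eq:initial}
\begin{gathered}
   D(fg)=\ell(f)Dg+\ell(g)Df,
   \qquad
   \ell(\Gamma(f,g))=Df\,Dg,\\
   D\Gamma(f,g)=-\ell(Af)Dg-\ell(Ag)Df.
\end{gathered}
\end{equation}
For \(f\in\calA\), define the entire function
\[
   \tilde f(s)=\ell\big(\cos(sL)f\big)+D\big(L^{-1}\sin(sL)f\big).
\]
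It satisfies \(\tilde f(0)=\ell(f)\), \(\tilde f'(0)=Df\), and \(\tilde f''=-\widetilde{Af}\). Set
\[
   B_0(f,g)=\widetilde{fg}-\tilde f\tilde g,
   \qquad
   B_1(f,g)=\widetilde{\Gamma(f,g)}-\tilde f'\tilde g'.
\]
By \eqref{eq:initial}, both functions vanish at \(s=0\), along with their first derivatives. The definition of \(\Gamma\) and \eqref{eq:bochner} give
\begin{align*}
   B_0(f,g)''&=-B_0(Af,g)-B_0(f,Ag)+2B_1(f,g),\\
   B_1(f,g)''&=-B_1(Af,g)-B_1(f,Ag)+2B_0(Af,Ag).
\end{align*}
By induction all derivatives vanish at \(0\), so \(B_0=B_1=0\).

Fix \(s\in\R\). By \eqref{eq:nikolskii}, \(|\tilde f(s)|\le e^{o(\Lambda)}\|f\|_2\) on \(\calH_\Lambda\). Applying this to \(f^n\in\calH_{n\Lambda}\) and taking \(n\)th roots gives \(|\tilde f(s)|\le\|f\|_\infty\). So \(f\mapsto\tilde f(s)\) extends to a multiplicative functional on the \(C^*\)-algebra generated by \(\calA\), and in particular \(\tilde f(s)\) is real. Taylor's formula shows that \(\cos(rL)f\) is mapped to \(\frac12(\tilde f(\cdot+r)+\tilde f(\cdot-r))\). Since \(e^{-tL}=\int k_t(r)\cos(rL)\dd r\), we obtain
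\begin{equation}\label{eq:intertwine}
   \widetilde{P_tf}=Q_t\tilde f.
\end{equation}

\emph{The state space.} Let \(G\) be the group of isometries of \(\R\) that preserve every \(\tilde f\). It is closed, and \(\tilde e\) is not constant because \(De\ne0\). Hence \(M=\R/G\) is a line, half-line, circle, or segment.

The functions \(\tilde f\) separate the points of \(M\). To see this, suppose \(\tilde f(s_1)=\tilde f(s_2)\) for all \(f\). Since \(B_1=0\), we have \(\tilde f'(s_1)=\pm\tilde f'(s_2)\), with a sign independent of \(f\). Applying these two equalities to \(A^nf\) gives \(\tilde f(s_1+r)=\tilde f(s_2\pm r)\) for all \(r\). So \(s_1\) and \(s_2\) lie in the same orbit of \(G\).

Choose \(f_1,f_2,\ldots\in\calA\) containing a dense subset of \(\calH_\Lambda\) for each integer \(\Lambda\). The maps \(J=(f_n)\) on \(\Omega\) and \(\tilde J=(\tilde f_n)\) on \(M\) take values in a product of compact intervals. The first is injective and nonzero off a null set, and the second is continuous and injective. By \eqref{eq:intertwine} and ultracontractivity, for each \(t>0\) and \(s\in M\) there is \(p_{t,s}\in L^2(\nu)\) such that
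\[
   Q_t\tilde f(s)=\int fp_{t,s}\dd\nu,
   \qquad f\in\calA.
\]
Take \(f=f_nq(f_1,\ldots,f_N)\) with \(q\) an arbitrary polynomial. By the Weierstrass theorem, the image of \(p_{t,s}\nu\) under \(J\) and the image of \(Q_t(s,\cdot)\) under \(\tilde J\) agree wherever the \(n\)th coordinate is nonzero. Neither charges the origin, so they are equal. In particular, \(p_{t,s}\) is a probability density, and \(p_{2t,s}=P_tp_{t,s}>0\) by irreducibility.

Thus \(\tilde J^{-1}\circ J\) identifies \(\Omega\) with \(M\), up to null sets. It identifies \(\nu\) with a measure equivalent to length, \(f\) with \(\tilde f\), and \(p_{t,s}\nu\) with \(Q_t(s,\cdot)\). Hence \(P_t=Q_t\) on \(\calA\), and by density on \(L^2(\nu)\). Finally, \(Q_t\) has a positive kernel that is symmetric with respect to length. Its self-adjointness on \(L^2(\nu)\) forces \(\nu\) to be a multiple of length.
\end{proof}

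\cref{thm:main} follows from \cref{prop:examples,prop:finite,prop:infinite}, together with \cref{lem:normal} and the paragraph after it.

\section{Proof of \texorpdfstring{\cref{thm:levy}}{Theorem 2}} \label{sec:levy}

Write \(\E e^{-i\xi\cdot Z_t}=e^{-t\psi(\xi)}\) and \(a=\operatorname{Re}\psi\), so that \(P_te^{i\xi\cdot x}=e^{-t\psi(\xi)}e^{i\xi\cdot x}\). Since \(Z\) is not deterministic, \(\{a=0\}\) is a proper closed subgroup of \(\R^d\). From \(u\log(1/u)\le uk+e^{-k}\) we get
\begin{equation}\label{eq:tail}
   |\Phi(u)|\le C\big(u(1+k)+e^{-k}\big),
   \qquad k\ge0,
\end{equation}
for \(u\) in any bounded range. Taking \(k=(d+1)\log(1+|x|)\) shows that all integrals in the theorem converge absolutely.

\begin{proof}[Proof of sufficiency and of \eqref{eq:sos}]
In case (a), \(\int(P_tf)^2\dd x=(2\pi)^{-d}\int e^{-2ta}|\widehat f|^2\dd\xi\) is alternating.

In case (b), the drift has no effect, and Fubini's theorem along lines parallel to \(v\) reduces the claim to \(P_t=Q_t\) on \(\R\). We may allow \(f\) to be any finite positive measure with a logarithmic moment. Put \(e_\lambda(u)=\int_0^u\int_1^se^{\lambda r}\dd r\dd s\). Then
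\[
   \Phi(u)-\Phi'(1)u=\int e_\lambda(u)\,\kappa(d\lambda).
\]
For \(u\le1\) all \(e_\lambda(u)\) have the same sign, and \(\int|e_\lambda(u)|\,\kappa(d\lambda)\) is locally bounded in \(u\). So \eqref{eq:tail} justifies Fubini's theorem, and
\[
   \int\Phi(Q_tf)\dd x=\text{constant}+\int\kappa(d\lambda)\int e_\lambda(Q_tf)\dd x.
\]
Up to a multiple of \(u\), the function \(e_\lambda(u)\) is \(\lambda^{-2}(e^{\lambda u}-1-\lambda u)\), or \(u^2/2\) if \(\lambda=0\). Each inner integral is therefore alternating, by \cref{lem:hardy} and case (a).

For \(\Phi(u)=u\log u\), the measure \(\kappa\) is Lebesgue measure on \((-\infty,0)\). By \eqref{eq:plancherel} and Tonelli's theorem, the derivative of the entropy is then minus the Laplace transform of a positive measure. Differentiating that transform gives \eqref{eq:sos}.
\end{proof}

For the converse we first pass to trigonometric polynomials. Let \(\calM\) denote the mean value of an almost periodic function on \(\R^d\).

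\begin{lemma}\label{lem:periodic}
Suppose \(\int\Phi(P_tf)\dd x\) is alternating for all bounded compactly supported \(f\ge0\). Then \(\calM\Phi(P_tu)\) is alternating for every trigonometric polynomial \(u\ge0\).
\end{lemma}

\begin{proof}
Let \(B_R\) be the ball of radius \(R\), and let \(f_R=u1_{B_R}\). It is enough to show that \(|B_R|^{-1}\int\Phi(P_tf_R)\dd x\to\calM\Phi(P_tu)\) for each \(t\).

On \(B_R\), we have \(|P_tf_R-P_tu|\le\|u\|_\infty\mathbb P(x-Z_t\notin B_R)\), and the average of this bound tends to zero. Since \(\Phi\) is uniformly continuous on \([0,\|u\|_\infty]\), the integral over \(B_R\) has the required limit. Outside \(B_R\), use \eqref{eq:tail} with \(k=(d+1)\log(1+\operatorname{dist}(x,B_R))\). The term \(e^{-k}\) contributes \(O(R^{d-1})\). The other term contributes at most
\[
   C\,\E\Big[\big|B_R\setminus(B_R-Z_t)\big|\big(1+\log(1+|Z_t|)\big)\Big],
\]
which is \(o(R^d)\) by dominated convergence.
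\end{proof}

\begin{proof}[Proof of necessity]
Take \(u=u_0+w>0\), where \(u_0>0\) is constant and \(w\) is a real trigonometric polynomial with frequencies in \(\{a>0\}\). Then \(P_tw\) decays exponentially, and Taylor's formula gives the asymptotic expansion
\[
   \calM\Phi(P_tu)-\Phi(u_0)\sim\sum_{n\ge2}\frac{\Phi^{(n)}(u_0)}{n!}\calM(P_tw)^n
   =\sum_\theta c_\theta e^{-\theta t},
   \qquad t\to\infty.
\]
Only finitely many \(n\) contribute to each \(c_\theta\). By \cref{lem:periodic} the left side is alternating. It tends to zero, so it is nonnegative, and \cref{lem:coef} applies to the \(c_\theta\). If \(\Phi'''\equiv0\), then \(\Phi(u)=\alpha u^2+\beta u\), and a single frequency shows that \(\alpha\ge0\). So assume that \(\Phi'''(u_0)\ne0\) for some \(u_0\).

\emph{The noise.} Let \(\xi_1+\xi_2+\xi_3=0\), where \(\xi_1,\xi_2\) are independent over \(\mathbb Q\) and each \(a_j=a(\xi_j)\) is positive. Take \(w=2\eps\sum_j\cos(\xi_j\cdot x)\) and \(\theta=\sum_j\psi(\xi_j)\). Then
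\[
   \calM(P_tw)^2=2\eps^2\sum_je^{-2a_jt},
   \qquad
   \calM(P_tw)^3=6\eps^3\big(e^{-\theta t}+e^{-\bar\theta t}\big).
\]
If \(\theta\) is none of the numbers \(2a_j\), then \(c_\theta=c\eps^3+O(\eps^4)\) with \(c\) real and nonzero. For one sign of \(\eps\), this contradicts \cref{lem:coef}. Almost every triple with sum zero satisfies the conditions we imposed. So by continuity,
\[
   \psi(\xi_1)+\psi(\xi_2)+\psi(\xi_3)\in\{2a_1,2a_2,2a_3\}
   \qquad\text{whenever }\xi_1+\xi_2+\xi_3=0.
\]

The imaginary part of this relation says that \(\operatorname{Im}\psi\) is additive, and hence linear. The real part says that \(a(\xi-\eta)\) is a pseudometric for which, in every triangle, one side is the sum of the other two. By Menger's theorem \cite{Men28}, a metric space with this property and more than four points embeds isometrically in \(\R\). Our metric quotient is connected and not a point, so it is infinite. Thus there is a continuous \(\iota:\R^d\to\R\) with \(\iota(0)=0\) and \(|\iota(\xi)-\iota(\eta)|=a(\xi-\eta)\).

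The map \(\xi\mapsto\iota(\xi+\zeta)-\iota(\zeta)\) has the same properties, so it equals \(\pm\iota\). By continuity in \(\zeta\), the sign is \(+\). So \(\iota\) is linear, and \(\psi(\xi)=|v\cdot\xi|+ib\cdot\xi\) for some \(v\ne0\) and \(b\). This is the process in (b).

\emph{The functional.} Now let \(u_0>0\) be arbitrary, and choose \(\xi\) with \(v\cdot\xi=1\). Take \(w=2\operatorname{Re}F(e^{i\xi\cdot x})\), where \(F(\zeta)=\sum_{k=1}^nz_k\zeta^k\) has real coefficients. Let \(y_j\) be the coefficient of \(\zeta^n\) in \(F^j\). The coefficient of \(e^{-2nt}\) in our expansion is
\[
   \sum_{j,k=1}^n\Phi^{(j+k)}(u_0)\frac{y_j}{j!}\frac{y_k}{k!}\ge0.
\]
We have \(y_n=z_1^n\). For \(j<n\), the number \(y_j\) is \(jz_1^{j-1}z_{n-j+1}\) plus a polynomial in \(z_1,\ldots,z_{n-j}\). So every real vector \(y\) with \(y_n>0\) occurs. Replacing \(z_k\) by \(\tau^kz_k\) with small \(\tau>0\) makes \(u\) positive and only rescales \(y\). Hence, for \(\phi=\Phi''\), the Hankel matrices \((\phi^{(j+k)}(u))_{j,k\ge0}\) are positive semidefinite at every \(u>0\).

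The conclusion is now classical \cite[Chapter VI]{Wid41}, and we include the argument. The even derivatives of \(\phi\) are nonnegative, so Taylor's formula gives \(\phi^{(2k)}(u)h^{2k}/(2k)!\le\phi(u+h)+\phi(u-h)\) for \(0<h<u\). The \(2\times2\) minors then bound the odd derivatives, so \(\phi\) is analytic. By Hamburger's theorem, the numbers \(\phi^{(k)}(1)\) are the moments of a positive measure. Thus \(\phi(u)=\int e^{\lambda u}\kappa(d\lambda)\) near \(u=1\), with \(\kappa\ge0\). The Laplace transform of a positive measure is singular at each finite endpoint of its interval of convergence, so this formula holds on all of \((0,\infty)\).
\end{proof}

\end{document}
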